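\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=0.8in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{teor}{Theorem}[section]
\newtheorem{lemma}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{cor}[teor]{Corollary}
\theoremstyle{definition}
\newtheorem{oss}[teor]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\J}{\mathcal J}
\newcommand{\D}{\mathcal D}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Global minimality and symmetry-breaking for a two-phase eigenvalue problem in optimal insulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We minimise the first two-phase Robin eigenvalue $\la_\beta(B_r,A)$ among all Lipschitz sets $A$ of given volume containing a fixed ball $B_r$. For an insulating outer phase, the concentric ball $B_R$ is known to be a local minimiser when its eigenvalue is below the principal Neumann eigenvalue of $B_r$. We prove global minimality for all thick layers, and below two thresholds in general. The first threshold lies strictly below the Neumann eigenvalue, at a relative distance of exact order $(R/r-1)^2$ for thin layers, and we find the best constant. The second is the eigenvalue of a ball made of the insulator alone, and it is never reached in the plane. For thin layers of a better conductor we give a necessary and sufficient condition for global minimality.\smallskip

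\textsc{Keywords: symmetry-breaking, Faber--Krahn inequality, Robin boundary conditions, thermal insulation}

\textsc{MSC 2020: 49Q10; 35P15}
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

Let $n\ge2$, let $a,\beta>0$, and let $\Omega\Subset A$ be bounded open Lipschitz subsets of $\R^n$. Set $\rho=1$ in $\Omega$ and $\rho=a$ elsewhere. The first eigenvalue of
\[
\begin{cases}
-\operatorname{div}(\rho\nabla v)=\la v&\text{in }A,\\
a\partial_\nu v+\beta v=0&\text{on }\partial A
\end{cases}
\]
is
\[
\la_\beta(\Omega,A)=\min_{v\in H^1(A)\setminus\{0\}}
\frac{\int_A\rho|\nabla v|^2\,dx+\beta\int_{\partial A}v^2\,d\mathcal H^{n-1}}{\int_Av^2\,dx}.
\]
It is the rate at which a body $\Omega$, coated with a material of relative diffusivity $a$, cools by convection. Given $R>r>0$, the search for the best coating of a ball is the problem
\begin{equation}\label{P}
\inf\{\la_\beta(B_r,A):\ A\text{ is Lipschitz},\ B_r\Subset A,\ |A|=|B_R|\}.
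\end{equation}
We allow disconnected sets, but all our counterexamples are connected.\medskip

For $a=1$, balls solve \eqref{P} by the Bossel--Daners inequality \cite{B,D}. See \cite{BD} for another proof, and \cite{DTT,NTV} for recent weighted and quantitative versions. For two phases, symmetrisation applies if the inner phase may be rearranged too \cite{AT}, but the optimal inner phase need not be a ball \cite{CLM}. Global results for a conductor held at constant temperature are in \cite{BNNT}, and local ones for the two-phase torsion are in \cite{C}.

Let $\la^N(B_r)=\mu/r^2$ be the first positive Neumann eigenvalue of $B_r$. Let $\la_\beta(B_r)$ be its first one-phase Robin eigenvalue, and define $\beta^*$ by $\la_{\beta^*}(B_r)=\la^N(B_r)$. In the limit problem for layers of thickness $ah$, $a\to0$, the constant profile $h$ is optimal if its eigenvalue is below $\la^N(B_r)$, and is not optimal if it is above \cite{BBN,DPO}. Cristoforoni and Villone found the same threshold for small smooth perturbations in \eqref{P}. From now on
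\[
\la=\la_\beta(B_r,B_R),\qquad \eps=R/r-1 .
\]

\begin{teor}[{\cite[Theorems 1.2 and 1.4]{CV}}]\label{CVthm}
Let $a<1$. If $\la<\la^N(B_r)$, then $B_R$ is a $C^{2,\gamma}$-strictly stable local minimiser of \eqref{P}. If $\la>\la^N(B_r)$, small translations of $B_R$ lower the eigenvalue. For $a>1$, $B_R$ is a strictly stable local minimiser if $\la>\max\{\la^N(B_r),\beta(n-1)/R-\beta^2/a\}$, and small translations lower the eigenvalue if the opposite strict inequality holds.
\end{teor}

This leaves open whether $B_R$ ever solves \eqref{P} for $a\neq1$, and whether it does so whenever it is stable. We show that the answers are yes and no, respectively. Let
\[
L=(R^n-r^n)^{1/n},\qquad \la^I=\la_\beta(\emptyset,B_L),
\]
so that $\la^I$ is the eigenvalue of a ball made of all the coating material. Recalling that $\mu>n$, set
\[
\gamma_n=\frac{n-1}{(n+2)(\mu-n+1)},\qquad \Gamma_n=\frac{\mu}{\mu-n}\,\gamma_n .
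\]

\begin{teor}\label{main}
Let $\theta\in(0,1)$. There are constants $K_n$ and $C=C(n,\theta)$ such that, for all $a<1$, $\beta>0$ and $R>r>0$, the ball $B_R$ is the unique minimiser of \eqref{P} in each of the following cases:
\begin{enumerate}[(i)]
\item $R\ge K_nr$;
\item $(1+C\eps^2)\la\le\la^N(B_r)$ and $\la\le\theta\la^I$.
\end{enumerate}
Any $C>\Gamma_n$ is allowed in (ii) if $\eps\le\delta(n,\theta,C)$. If $n=2$, the condition $\la\le\theta\la^I$ can be dropped, and the constants do not involve $\theta$.
\end{teor}

No constant depends on $a$ or $\beta$. The next theorem shows that the power $\eps^2$ and the constant $\Gamma_n$ are optimal, and that $\theta$ cannot exceed $1$.

\begin{teor}\label{break}
Let $a<1$. The ball $B_R$ is not a minimiser of \eqref{P} in each of the following cases:
\begin{enumerate}[(i)]
\item $\la>\la^I$;
\item $\la\ge\la^N(B_r)$, in which case small translations lower the eigenvalue, even at equality;
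\item $(1+c\eps^2)\la\ge\la^N(B_r)$, where either $c<\gamma_n$ and $\eps\le\delta(n,c)$, or $c<\Gamma_n$ and $\max\{a,\eps\}\le\delta(n,c)$.
\end{enumerate}
\end{teor}

\begin{oss}
Fix any $n\ge2$, $a<1$ and $\beta>\beta^*$. By \cite[Remark 1.3]{CV}, $\la$ decreases through $\la^N(B_r)$ at a radius $R^*$. By (ii) and continuity, for all $R>R^*$ close to $R^*$ the ball is a strictly stable local minimiser but not a global one. So the local and global thresholds never coincide. Case (i) is a second mechanism: for $n\ge3$ it breaks the symmetry throughout the thin-layer scaling (Corollary \ref{limit}).
\end{oss}

For $a>1$ the relevant comparison is with the uncoated ball.

\begin{teor}\label{cond}
Let $a>1$. If $\la>\la_\beta(B_r)$, then $B_R$ is not a minimiser of \eqref{P}. Conversely, let $\beta>\beta^*$ and $a_0>1$. There is $\delta=\delta(n,\beta r,a_0)>0$ such that, if $a\ge a_0$, $\eps\le\delta$ and $\la\le\la_\beta(B_r)$, then $B_R$ is the unique minimiser.
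\end{teor}

We do not determine the exact threshold for layers of intermediate thickness. For thin layers with $a<1$ fixed, we only locate its coefficient between $\gamma_n$ and $\Gamma_n$.

To prove Theorem \ref{main} we replace the conductor by insulating material carrying a sublinear source. The resulting one-phase functional is translation invariant, and Bossel's method applies to it. The cost of the replacement depends only on the trace on $\partial B_r$, and we compute it to fourth order.\medskip

Section \ref{tools} collects the tools. In Section \ref{transl} we expand the energy along translations. The theorems are proved in Section \ref{proofs}. Section \ref{further} discusses Dirichlet conditions and the limit problem.

\section{Notation and tools}\label{tools}

By scaling we take $r=1$. We write $B=B_1$, $S=\partial B$, $\Sigma=A\setminus\overline B$ and $\kappa=\la/a$. Radial functions are identified with their profiles, and the measures in integrals are omitted. The product and norm of $L^2(S)$ are $\ip\cdot\cdot$ and $\|\cdot\|$. The norm of $H^{1/2}(S)$ is $\|\cdot\|_*$; this space embeds in $L^{\bar p}(S)$ with $\bar p=2n/(n-1)>2$. For a function $g$ on $S$, $\bar g$ is its mean, $g_k$ is its projection on the spherical harmonics of degree $k$, and $g^\perp=\sum_{k\ge2}g_k$.

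For $v\in H^1(A)$, whose trace on $S$ is always called $g$, let
\[
E_\Sigma(v)=\int_\Sigma(a|\nabla v|^2-\la v^2)+\beta\int_{\partial A}v^2,\qquad
E(v)=\int_B(|\nabla v|^2-\la v^2)+E_\Sigma(v).
\]
A \emph{competitor} is an admissible set $A$ with $\la_\beta(B,A)\le\la$, together with a first eigenfunction $v\ge0$. Thus $E(v)\le0$.

\subsection{Radial solutions}

Let $\J_k(x)$ be the multiple of $x^{1-n/2-k}J_{n/2-1+k}(x)$ with $\J_k(0)=1$, and let $j=j_1<j_2<\dots$ be the positive zeros of $\J_0$. The first Dirichlet eigenvalue of $B$ is $j^2$, and $\la,\mu<j^2$. The function
\[
\phi(x)=-\frac{\J_0'(x)}{\J_0(x)}=\sum_i\frac{2x}{j_i^2-x^2}
\]
satisfies $\phi'>\phi/x$ on $(0,j)$. For $0<l\le\la^I$, the function $\zeta_l(s)=\sqrt{al}\,\phi(\sqrt{l/a}\,s)$ solves $\zeta'=l+\zeta^2/a-(n-1)\zeta/s$ on $(0,L]$. Moreover
\begin{equation}\label{zeta}
\zeta_l\le\zeta_{\la^I}(L)=\beta,\qquad l+\zeta_l^2/a>n\zeta_l/s .
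\end{equation}

Among functions with trace $g$, the integral $\int_B(|\nabla v|^2-\la v^2)$ is minimised by the solution of $-\Delta v=\la v$, the \emph{Helmholtz extension} of $g$. Let $Ng$ be its normal derivative. Then
\begin{equation}\label{DN}
E(v)\ge\ip{Ng}g+E_\Sigma(v),\qquad Ng=\sum_k\tau_kg_k,
\end{equation}
where $\tau_k$ is the logarithmic derivative of $s^k\J_k(\sqrt\la s)$ at $s=1$. The numbers $\tau_k$ strictly increase with $k$ and strictly decrease with $\la$. Also $\tau_k=k+O(\la)$, uniformly in $k$ and locally uniformly in $\la\in[0,j^2)$, and $\tau_1$ has the sign of $\mu-\la$. Put $\sigma=-\tau_0$ and $q=\sigma/a$. Bessel's equation and the recurrence relations give
\begin{equation}\label{rec}
\la=\sigma(n-1+\tau_1)=(1-\tau_1)(n+\tau_2),\qquad
2\la\,\partial_\la\tau_1=n-1-\la-(n-2)\tau_1-\tau_1^2 .
\end{equation}
Hence $\tau_2=\mu-n$ at $\la=\mu$. For $\la\le\mu$ we have $\kappa/n\le q\le\kappa/(n-1)$, and $\ip{Ng^\perp}{g^\perp}$ is uniformly comparable to $\|g^\perp\|_*^2$. Note also that $\la\le\la_\beta(B)$ if and only if $\sigma\le\beta$.

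The first eigenfunction $U$ of $B_R$, normalised by $U(1)=1$, equals $U_0(s)=\J_0(\sqrt\la s)/\J_0(\sqrt\la)$ on $[0,1]$. On $[1,R]$ it equals the solution $Y$, defined on all of $(0,\infty)$, of
\[
Y''+\frac{n-1}sY'+\kappa Y=0,\qquad Y(1)=1,\quad Y'(1)=-q .
\]
By \eqref{rec}, $Y''(1)=-q\tau_1$. The function $z=-\rho U'/U$ is positive on $(0,R]$ and satisfies
\begin{equation}\label{ric}
z'=\la+\frac{z^2}\rho-\frac{n-1}sz,\qquad z(1)=\sigma,\quad z(R)=\beta,\quad z'(1^+)=\frac\sigma a(\sigma+a\tau_1).
\end{equation}

\begin{lemma}\label{radial}
\begin{enumerate}[(a)]
\item $z<\max\{\sigma,\beta\}$ on $(1,R)$.
\item If $a<1$, then $z'>z/s$ and $z'>z^2/(na)$ on $(1,R)$. In particular $\beta\ge\sigma R$.
\item $\kappa\le(R^n-1)/\eps^2$, and $\kappa\le2^{n+2}/R^2$ if $R\ge2$.
\item If $\la\le l\le\la^I$, then $\zeta_l(s)\le z\big((1+s^n)^{1/n}\big)$ on $[0,L]$.
\end{enumerate}
\end{lemma}

\begin{proof}
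(a) At a critical point $z''=(n-1)z/s^2>0$, as in \cite[Proposition 3.5]{CV}.

(b) The function $H=sz'-z=s(\la+z^2/\rho)-nz$ satisfies $H(1^+)>H(1^-)>0$. At a zero of $H$ in $(1,R)$ we would have $H'=2z^2/a>0$. So $H>0$, and \eqref{ric} gives $z'>(\la+z^2/a)/n$.

(c) Test with $\min\{1,(R-|x|)/\eps\}$ and with $\min\{1,2-2|x|/R\}$.

(d) The inequality holds at $s=L$. Suppose that both sides equal $b$ at some $s>0$. By \eqref{zeta}, the function $h(x)=(l+b^2/a)x^{1-n}-(n-1)bx^{-n}$ strictly decreases for $x\ge s$. The derivative of the right side minus the left side at $s$ is at most $s^{n-1}[h((1+s^n)^{1/n})-h(s)]<0$. So this difference cannot be negative before $L$.
\end{proof}

\subsection{Level sets and competitors}

We use the following form of Bossel's inequality \cite{B,D,BD}.

\begin{lemma}\label{bossel}
Let $w\ge0$ vanish outside $A$ and be of class $H^1$ on $B$ and on $\Sigma$. Let $w^*$ be its Schwarz rearrangement, $\varrho(u)$ the radius of $\{w^*>u\}$, and $b(u)$ the part of the perimeter of $\{w>u\}$ that lies on $S\cup\partial A$. Let $\zeta\colon[0,\varrho(0)]\to[0,\beta]$ be Lipschitz with $\zeta(0)=0$, and put $V_\zeta=\zeta'+(n-1)\zeta/s-\zeta^2/a$. Then, for $0\le T_0<T$,
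\begin{multline*}
a\int_{\{w>T_0\}}|\nabla w|^2+\int_{T_0}^\infty2u\,\zeta(\varrho(u))b(u)\,du
\ge\int V_\zeta\,\big((w^*)^2-T_0^2\big)_+-\frac{T_0^2}a\int_{\{w^*>T_0\}}\zeta^2\\
+\frac{T^2}a\int_{\{w^*=T\}}\zeta^2+\frac1a\int_{\{w>T_0\}}(a|\nabla w|-\beta w)_+^2 .
\end{multline*}
\end{lemma}

\begin{proof}
Let $\varphi=0$ on the sets $\{w=u\}$ of positive measure, where $\nabla w=0$, and $\varphi=\zeta(\varrho(w))$ elsewhere. Integrate
\[
a|\nabla w|^2=2\varphi w|\nabla w|-\varphi^2w^2/a+(a|\nabla w|-\varphi w)^2/a
\]
over $\{w>T_0\}$. By the coarea formula, the first term gives $\int_{T_0}^\infty2u\,\zeta(\varrho(u))[P(\{w>u\})-b(u)]\,du$. By the isoperimetric inequality,
\[
\zeta(\varrho(u))P(\{w>u\})\ge\int_{\{w^*>u\}}(V_\zeta+\zeta^2/a).
\]
By equimeasurability, the integral of $\varphi^2w^2$ is at most that of $\zeta^2(w^*)^2$ over $\{w^*>T_0,\ w^*\ne T\}$. Fubini's theorem and $\varphi\le\beta$ conclude the proof.
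\end{proof}

\begin{lemma}\label{rigid}
Let $\sigma\le\beta$. If a competitor has $E(v)=0$ and $g$ is a positive constant, then $A=B_R$.
\end{lemma}

\begin{proof}
Take $g=1$. The eigenvalue is $\la$, so $v=U_0$ in $B$. By the transmission conditions and unique continuation, $v=Y$ in the component of $\Sigma$ adjacent to $S$. If $\partial A$ met $B_R$, the Robin condition would give $\beta=z(|x|)\,\nu\cdot x/|x|$ at some points with $1<|x|<R$. This contradicts Lemma \ref{radial}(a). So $B_R\subset A$, and the volumes are equal.
\end{proof}

\begin{lemma}\label{thin}
Consider a sequence of data and competitors with $\eps\to0$ and $\sigma\le\beta$. Assume that $\kappa$, $\beta/a$ and $a/\beta$ are bounded and that $\sup\la<j^2$. Then eventually $g\neq0$, and $\|g/\bar g-1\|_*\to0$.
\end{lemma}

\begin{proof}
Let $I=\int_\Sigma|\nabla v|^2+\frac\beta a\int_{\partial A}v^2$. The divergence theorem for $v^2x/|x|$ and the Sobolev inequality in $BV(\R^n)$ give
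\[
\|g\|^2\le\int_{\partial A}v^2+2\int_\Sigma v|\nabla v|,\qquad
\int_\Sigma v^2\le C|\Sigma|^{1/n}\Big(\int_\Sigma v|\nabla v|+\int_{\partial\Sigma}v^2\Big).
\]
Hence $\int_\Sigma v^2=o(I)$ and $E_\Sigma(v)=(1-o(1))aI\ge(1-o(1))\sigma\|g\|^2$. If $g=0$, this and $\la<j^2$ force $v=0$. Finally, \eqref{DN} gives $\sum_{k\ge1}(\tau_k-\tau_0)\|g_k\|^2\le o(1)\|g\|^2$.
\end{proof}

\section{Translations to fourth order}\label{transl}

Let $a<1$ and $\la\le\mu$. Let $y=te$, with $|e|=1$ and $0\le t<1$. For a radial function $Z$ we write $Z_y(x)=Z(|x-y|)$. On $S$ we define
\[
G=Y_y,\qquad p=\partial_\nu Y_y,\qquad \xi=\frac{(p-NG)^\perp}{\kappa-\la},\qquad
\Xi=\frac{qt^2}2\Big((e\cdot x)^2-\frac1n\Big).
\]
For $\psi\in H^{1/2}(S)$ we set
\[
\D(\psi)=\ip{N(G+\psi)}{G+\psi}-a\ip p{G+2\psi}-a\ip{N\psi}\psi .
\]
If $t<\eps$, then $\D(0)=E(v)$, where $A=B_R+y$ and $v$ equals $Y_y$ in $\Sigma$ and the Helmholtz extension of $G$ in $B$.

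\begin{lemma}\label{identity}
We have
\begin{equation}\label{modes}
G_0=\J_0(\sqrt\kappa t),\qquad G_1=qt\J_1(\sqrt\kappa t)\,e\cdot x,\qquad G_2=(1-\tau_1)\J_2(\sqrt\kappa t)\,\Xi,
\end{equation}
and $NG-ap=(1-a)(\tau_1G_1+NG^\perp-\la\xi)$. If $\psi=\psi^\perp$ and $g=G+\psi$, then
\begin{equation}\label{Did}
\frac{\D(\psi)}{1-a}=\tau_1\|G_1\|^2+\ip{Ng^\perp}{g^\perp}-\la\ip\xi{2g^\perp-G^\perp}.
\end{equation}
\end{lemma}

\begin{proof}
For $s>t$ and $\omega\in S$, the addition theorem \cite[9.1.79--80]{AS} reads
\[
Y_y(s\omega)=\sum_k\frac{t^k}{k!}\J_k(\sqrt\kappa t)\,Y^{[k]}(s)P_k(e\cdot\omega),\qquad
Y^{[k]}=s^k\Big(-\frac1s\frac d{ds}\Big)^kY,
\]
where $P_k$ is the monic zonal polynomial of degree $k$. This gives \eqref{modes}, as well as $ap_0=\tau_0G_0$ and $p_1=\tau_1G_1$. The rest follows by substituting $ap^\perp=aNG^\perp+(1-a)\la\xi$.
\end{proof}

We need estimates that are uniform both as $a\to0$ and as $a\to1$.

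\begin{lemma}\label{expansion}
Consider a sequence with $\inf\kappa>0$, $t\to0$ and $\kappa t=O(1)$. Then
\begin{equation}\label{Yest}
Y=O(1),\qquad Y'=-q(1+O(t)),\qquad Y''=-q(\tau_1+O(\kappa t))\qquad\text{for }|s-1|\le2t.
\end{equation}
Moreover $\|G^\perp\|_{C^2}=O(qt^2)$ and $\|\xi-\Xi\|=O(qt^3)$. If in addition $t>0$ and $\la\to\mu$, then
\begin{equation}\label{first}
\tau_1\|G_1\|^2=(n+o(1))\frac{\mu/\la-1}{\gamma_nt^2}\|\Xi\|^2,\qquad
\ip\xi{G^\perp}=(1+o(1))\|\Xi\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Since $\kappa t^2\to0$, \eqref{Yest} follows by integrating the equation of $Y$. It implies $G=1+qt\,e\cdot x+O(qt^2)$ in $C^2(S)$, which gives the bound on $G^\perp$.

Define $d$ by $Y=1+(U_0-1)/a+(\kappa-\la)q\,d$. Then $d(1)=d'(1)=0$ and
\[
d''+\frac{n-1}sd'+\kappa d=\frac{1-U_0}\sigma=s-1+O((s-1)^2).
\]
Hence $d=O(t^3)$ and $d'=\frac12(s-1)^2+O(t^3)$ for $|s-1|\le t$. Translates of $U_0$ solve the Helmholtz equation in $B$, so $\xi=q(\partial_\nu d_y-Nd_y)^\perp$. On $S$ we have $\partial_\nu d_y=\frac12t^2(e\cdot x)^2+O(t^3)$ and $\|Nd_y\|\le C\|d_y\|_{H^1(S)}=O(t^3)$. This proves the estimate for $\xi$.

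Finally, \eqref{first} follows from \eqref{modes} and from
\[
\|\Xi\|^2=\frac{(n-1)t^2}{2n(n+2)}\|qt\,e\cdot x\|^2,\qquad
\tau_1=\Big(\frac{\mu-n+1}2+o(1)\Big)\Big(\frac\mu\la-1\Big),
\]
the last formula being a consequence of \eqref{rec}.
\end{proof}

\section{Proof of the main theorems}\label{proofs}

Theorem \ref{main} rests on two propositions, which are proved in Sections \ref{secthick} and \ref{secthin}.

\begin{prop}\label{thick}
If $a<1$ and $2\sqrt n\,\kappa^{n/2}R^{n-1}\le1$, then $B_R$ is the unique minimiser.
\end{prop}

\begin{prop}\label{key}
Fix $\theta\in(0,1)$ and $\Gamma>\Gamma_n$. Consider a sequence of data with $a<1$, $\sup R<\infty$, $\inf\kappa>0$ and $\la\le\theta\la^I$. Assume that either $\la\to0$, or $\eps\to0$ and $(1+\Gamma\eps^2)\la\le\mu$. Then $B_R$ is eventually the unique minimiser.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{radial}(c), Proposition \ref{thick} applies if $R\ge K_n$. It also applies if $R\le K_n$ and $\kappa\le\kappa_0(n)$. If no constant worked in (ii), there would be counterexamples with $C\to\infty$, $R\le K_n$ and $\kappa\ge\kappa_0$. Along a subsequence $\eps\to0$ or $\la\to0$, which contradicts Proposition \ref{key}. The assertion about $C>\Gamma_n$ follows in the same way.

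For $n=2$, in view of (i), it suffices to prove
\begin{equation}\label{plane}
\la\le\Big(1-\frac1{8R^2}\Big)\la^I .
\end{equation}
Let $w(s)=J_0(\sqrt{\la^I/a}\,s)$ and $M=aw'^2+\la^Iw^2$. Then $M'=-2aw'^2/s$ and $M(L)\ge\la^IJ_1(j)^2\ge\la^I/4$. For $v(x)=w\big((|x|^2-1)_+^{1/2}\big)$ we find
\[
\frac1{2\pi}\Big(\int_{B_R}(\rho|\nabla v|^2-\la^Iv^2)+\beta\int_{\partial B_R}v^2\Big)
=a\int_0^L\frac{w'^2}s\,ds-\frac{\la^I}2+\beta(R-L)w(L)^2 .
\]
The first two terms on the right add up to $-M(L)/2$. The last is at most $M(L)/4$, by \eqref{zeta} and $R-L\le1/(2L)$. Since $\int v^2\le\pi R^2$, \eqref{plane} follows.
\end{proof}

\subsection{Thick layers}\label{secthick}

\begin{proof}[Proof of Proposition \ref{thick}]
Let $(A,v)$ be a competitor. Following Alvino and Trombetti \cite{AT}, we rearrange $1/\rho$ along the level sets of $v$. Its conditional expectation given $v$ provides a radial function $m\colon B_R\to[1,1/a]$ such that
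\begin{equation}\label{pseudo}
\int_A\Theta(v)/\rho=\int_{B_R}\Theta(v^*)\,m\qquad\text{for every Borel }\Theta\ge0 .
\end{equation}
Let $m_0=1/\rho$. Then $m-m_0$ is nonnegative in $B$, nonpositive outside $B$, and has integral zero. Solve
\[
w'=-mQ,\qquad(s^{n-1}Q)'=\la s^{n-1}w,\qquad w(0)=1,\quad Q(0)=0,
\]
and let $(w_0,Q_0)$ be the solution for $m_0$. Then $z=Q_0/w_0$. As long as $w>0$, the quotient $\zeta=Q/w$ solves $\zeta'+(n-1)\zeta/s-m\zeta^2=\la$, and $\Pi=QQ_0$ satisfies
\begin{equation}\label{wr}
|S|\,s^{n-1}\Pi(s)\Big(\frac1{z(s)}-\frac1{\zeta(s)}\Big)=\int_{B_s}(m-m_0)\Pi .
\end{equation}

We claim that $\zeta<\beta$ on $[0,R]$ unless $m=m_0$. Put $s_*=\kappa^{-1/2}>1$. For $s\le\min\{s_*,R\}$ we have $Q\le\la s/n$ and $w\ge1-\kappa s^2/(2n)$, hence $Q'\ge\la/(2n)$. The same holds for $Q_0$. So $\zeta$ and $\Pi$ strictly increase there. If $R\le s_*$, the right side of \eqref{wr} is negative at $s=R$, and the claim follows.

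Now let $s_*\le s\le R$, with $w>0$ on $[0,s]$. Since $s^{n-1}Q$ increases, $Q(s)\ge\frac12s_*^ns^{1-n}Q(1)$, and likewise for $Q_0$. The hypothesis then gives $\Pi(s)\ge n(R/s)^{2n-2}\Pi(1)$. In particular, the right side of \eqref{wr} is at most
\[
\Pi(1)\int_{B_s}(m-m_0)=\Pi(1)\int_{B_R\setminus B_s}(m_0-m)\le\Pi(1)|S|R^{n-1}\frac{R-s}a .
\]
By Lemma \ref{radial}(b),
\[
\frac1{z(s)}-\frac1{\zeta(s)}\le\frac{R-s}{na}\le\frac1{z(s)}-\frac1\beta .
\]
The second inequality is strict if $s<R$, and the first is strict if $s=R$ and $m\ne m_0$. So $w$ cannot vanish, and the claim is proved.

The proof of Lemma \ref{bossel}, with $\rho$ in place of $a$ and with \eqref{pseudo}, gives
\[
E(v)\ge(\beta-\max\zeta)\int_{\partial A}v^2 .
\]
The integral is positive, because $\beta\int_{\partial A}v=\la_\beta(B,A)\int_Av$. Hence $m=m_0$ and $E(v)=0$. By \eqref{pseudo}, $v\ge v^*(1)$ in $B$ and $v\le v^*(1)$ in $\Sigma$. So $g=v^*(1)$, which is positive because $\la<j^2$. Lemma \ref{rigid} gives $A=B_R$.
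\end{proof}

\subsection{Reduction to a one-phase functional}\label{secthin}

\begin{proof}[Proof of Proposition \ref{key}]
Suppose that there are competitors with $A\ne B_R$ along a subsequence. We may assume that $\kappa$ is bounded or that $\kappa\to\infty$. In the second case $L\to0$, by Lemma \ref{radial}(c). All assertions below hold for large indices. The constants $c,C$ do not depend on the index, nor on the parameters $\eta,T$ of Step 2 unless a subscript says so.\medskip

\emph{Step 1: the trace.} Let $l=\la/\sqrt\theta$ and $\zeta=\zeta_l$. Since $\sqrt{l/a}\,L\le\theta^{1/4}j$,
\begin{equation}\label{zb}
\zeta(s)\le\min\{\beta,C\la s\}\qquad\text{on }[0,L].
\end{equation}
Lemma \ref{bossel} for $v\mathbf 1_\Sigma$, with $T_0=0$, gives
\[
0\ge E(v)\ge\ip{Ng}g-C\la\|g\|^2+(l-\la)\int_\Sigma v^2 .
\]
Thus $g\ne0$. Since $g\ge0$, we have $\|g_k\|\le C_k\bar g$, while $\tau_k-C\la\ge k/2$ for large $k$. So $\|g\|_*\le C\bar g$. If $\kappa$ is bounded, then $\|g/\bar g-1\|_*\to0$. This follows from the last display if $\la\to0$, and from Lemma \ref{thin} if $\eps\to0$, since then $\beta/a=q+o(1)$.

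Write $g_1=\alpha\bar g\,e\cdot x$ with $|e|=1$ and $0\le\alpha\le n$. In both cases $\alpha/\sqrt\kappa\to0$. By \eqref{modes}, we can choose $t=(1+o(1))\alpha/q$ and normalise $v$ so that
\[
g=G+\psi,\qquad\psi=\psi^\perp .
\]
Lemma \ref{expansion} applies. Moreover $\|\psi\|_*\le C$, and $\|\psi\|_*\to0$ if $\kappa$ is bounded.\medskip

\emph{Step 2: the source.} Fix a small $\eta>0$. We choose a level $T>1$, depending on $\eta$ but not on the index. It is large if $\kappa\to\infty$, and close to $1$ if $\kappa$ is bounded. Then $|G|\le(T+1)/2$, and $Y(r_1)=T$ for some $r_1\in(3/4,1-t)$, with $q/2\le-Y'\le2q$ on $[r_1,1]$. On $\{g>T\}$ we have $\psi\ge(T-1)/2$ and $g\le T+\psi$. By Step 1 and the choice of $T$,
\begin{equation}\label{tail}
\int_S(g^2-T^2)_+\le CT(T-1)^{1-\bar p}\|\psi\|_*^{\bar p}\le\eta\|\psi\|_*^2 .
\end{equation}

For $b\le\mu$, let $W_b(s)=s\J_1(\sqrt b\,s)$. This is the regular solution of
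\[
W''+\frac{n-1}sW'+\Big(b-\frac{n-1}{s^2}\Big)W=0 .
\]
By the product formula for $\J_1$, for $s\in[1/2,1]$ the quotient $W_b'/W_b$ has negative derivative in $b$, and it tends uniformly to $+\infty$ as $b\to-\infty$. The function $W=-Y'$ solves the same equation with $b=\kappa$, and $W'/W=\tau_1=W_\la'/W_\la$ at $s=1$. The Wronskian identity gives
\[
0\le\Big(\frac{W'}W-\frac{W_\la'}{W_\la}\Big)(r_1)
=\frac{(\kappa-\la)\int_{r_1}^1s^{n-1}WW_\la\,ds}{r_1^{n-1}W(r_1)W_\la(r_1)}\le C(1-a)(T-1).
\]
So there is $\la_1$ with $W_{\la_1}'/W_{\la_1}=W'/W$ at $r_1$ and $0\le\la-\la_1\le\omega(T)(1-a)$, where $\omega(T)\to0$ as $T\to1$. Since $a=\la/\kappa$, in both cases we obtain
\begin{equation}\label{la1}
0\le a(\la-\la_1)\le\eta(1-a)\la,\qquad0<\la-a\la_1\le2(1-a)\la .
\end{equation}

Let $Z$ be the $C^2$ function that equals $Y$ on $[r_1,\infty)$ and whose derivative is a multiple of $W_{\la_1}$ on $[0,r_1]$. It decreases on $[0,R]$, and $c_Tq\le-Z'\le C_Tq$ on $[1/2,1]$. As $\Delta Z+\la_1Z$ is constant in $B_{r_1}$, we have
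\[
-a\Delta Z=F'(Z)\quad\text{wherever }Z\ge-T,\qquad 2F(u):=\la u^2-(\la-a\la_1)(|u|-T)_+^2 .
\]
Put $\tilde z=-aZ'/Z$ on $[0,R]$, so that $V:=V_{\tilde z}=F'(Z)/Z$. Since $F'(u)/u$ is nonincreasing for $u>0$, we have $V'\ge0$. From
\[
\tilde z''=\Big(\frac{2\tilde z}a-\frac{n-1}s\Big)\tilde z'+V'+\frac{n-1}{s^2}\tilde z,\qquad\tilde z'(0)>0,
\]
we see that $\tilde z$ increases. Thus $\tilde z\le\sigma$ on $[0,1]$, and $\tilde z=z\le\beta$ on $[1,R]$. The same sublinearity, used as in \cite{BO}, shows that $u\mapsto V(s)u^2-2F(u)$ is minimised on $[0,\infty)$ at $u=Z(s)$. So, for every $w\ge0$ in $L^2(A)$,
\begin{equation}\label{sub}
\int_{B_R}V(w^*)^2\ge\int_A2F(w)+e_0,\qquad e_0=\int_{B_{r_1}}\big(ZF'(Z)-2F(Z)\big).
\end{equation}

\emph{Step 3: the one-phase inequality.} Let $\Psi$ be the Helmholtz extension of $\psi$. Define $w\in H^1(A)$ by $w=|Z_y+\Psi|$ in $B$ and $w=v$ in $\Sigma$. Put
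\[
\mathcal M=E_\Sigma(v)+\int_B\big(a|\nabla w|^2-2F(w)\big)-e_0,\quad
\mathcal R=\frac1a\int_B(a|\nabla w|-\beta w)_+^2,\quad X=\int_\Sigma(v^2-T^2)_+ .
\]
Lemma \ref{bossel} for $w$ and $\tilde z$, with $T_0=0$, together with \eqref{la1} and \eqref{sub}, gives
\begin{equation}\label{I}
\mathcal M\ge\mathcal R-2(1-a)\la X .
\end{equation}

To control $X$ we apply the lemma twice more. First we use $\tilde z$ and $T_0=0$ for the function $\hat w$ that equals $w$ in $B$ and $\min\{v,T\}$ in $\Sigma$. Then we use $\zeta$ and $T_0=T$ for $v\mathbf 1_\Sigma$. In both applications, $S$ contributes to $b(u)$ only for $u>T$, and it contributes the measure of $\{g>u\}$. Adding the two inequalities, and using \eqref{zb} and \eqref{sub}, we get
\begin{equation}\label{II}
\mathcal M\ge(l-\la)X-C\int_S(g^2-T^2)_++\frac{T^2}a\Big[\int_{\{\hat w^*=T\}}\tilde z^2-\int_{B_\ell}\zeta^2\Big],
\end{equation}
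where $|B_\ell|=|\Sigma\cap\{v>T\}|$.

We show that the bracket is nonnegative. The set $\{\hat w^*=T\}$ contains the shell $r_2^n<|x|^n<r_2^n+\ell^n$, where $|B_{r_2}|=|B\cap\{w>T\}|$. If $s<r_1$, $\omega\in S$ and $w(y+s\omega)\le T$, then
\[
c_Tq\,(r_1-\max\{s,1/2\})\le|\Psi(y+s\omega)| .
\]
The function $\omega\mapsto\sup_{1/2<s<r_1}|\Psi(y+s\omega)|$ has $L^1$ norm at most $C\|\Psi\|_{H^1(B)}$. Using this for $s>1/2$, and Chebyshev's inequality for $s\le1/2$, we see that such points have measure at most $C_T\|\psi\|_*/q$. Hence $r_2\ge r_3:=r_1-C_T\|\psi\|_*/q$, and it suffices to prove
\begin{equation}\label{plateau}
\tilde z\big((r_3^n+s^n)^{1/n}\big)\ge\zeta(s)\qquad\text{on }[0,L].
\end{equation}
If $\kappa\to\infty$, then $Z(r_3)\le C_T$, so $\tilde z(r_3)\ge c_T\la$, whereas $\zeta\le C\la L=o(\la)$. If $\kappa$ is bounded, the choice of $T$ makes $1-r_3$ as small as we wish, and $\tilde z(r_3)\ge\la/(4n)$. By \eqref{zb}, this proves \eqref{plateau} for $s\le s_0$, with $s_0>0$ independent of $T$. For $s\ge s_0$ we have $s':=(r_3^n+s^n-1)^{1/n}\ge\theta^{1/4}s$. Lemma \ref{radial}(d) then bounds the left side of \eqref{plateau} from below by $\zeta_{\la/\theta}(s')\ge\zeta(s)$.

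Now add $2(1-a)/(\theta^{-1/2}-1)$ times \eqref{II} to \eqref{I}. The terms in $X$ cancel, and \eqref{tail} gives
\begin{equation}\label{M}
\mathcal M\ge c\mathcal R-C\eta(1-a)\|\psi\|_*^2 .
\end{equation}

\emph{Step 4: the cost of the replacement.} Since $B_{r_1}+y\subset B$ and $Z_y\ge-T$ in $B$, integration by parts gives
\[
\int_B\big(a|\nabla Z_y|^2-2F(Z_y)\big)=a\ip pG+e_0 .
\]
The function $F$ is even and $F''\ge a\la_1$. Expanding around $Z_y$, we find
\[
\int_B\big(a|\nabla w|^2-2F(w)\big)-e_0\le a\ip p{G+2\psi}+a\ip{N\psi}\psi+a(\la-\la_1)\int_B\Psi^2 .
\]
With \eqref{DN}, \eqref{la1} and \eqref{M}, this yields
\[
0\ge E(v)\ge\D(\psi)+c\mathcal R-C\eta(1-a)\|\psi\|_*^2 .
\]
By \eqref{Did} and $\psi=g^\perp-G^\perp$,
\begin{equation}\label{final}
\tau_1\|G_1\|^2+(1-C\eta)\ip{Ng^\perp}{g^\perp}+c\mathcal R\le\la\ip\xi{2g^\perp-G^\perp}+C\eta q^2t^4 .
\end{equation}

If $t=0$, then $\psi=0$ and $E(v)=0$, and Lemma \ref{rigid} gives $A=B_R$. So $t>0$. Since $\tau_1\ge0$, \eqref{final} and Lemma \ref{expansion} imply
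\begin{equation}\label{small}
\|\psi\|_*=O(qt^2),\qquad\mathcal R=O(q^2t^4),\qquad\tau_1=O(t^2).
\end{equation}
Therefore $\la\to\mu$. So the second alternative of the hypothesis holds, and $\beta\ge\sigma\ge c$. We now use \eqref{first} in \eqref{final}, together with
\[
2\la\ip\xi{g^\perp}-(1-C\eta)\ip{Ng^\perp}{g^\perp}\le\frac{\la^2\|\xi\|^2}{(1-C\eta)\tau_2},\qquad
\frac{\la^2}{\tau_2}-\la\to\frac{n\mu}{\mu-n}.
\]
We obtain
\begin{equation}\label{gap}
\mu/\la-1\le(\Gamma_n+C\eta+o(1))\,t^2 .
\end{equation}

\emph{Step 5: $t\le(1+o(1))\eps$.} Otherwise $\eps\le(1-3\vartheta)t$ along a subsequence, for some fixed $\vartheta>0$, on which the constants in this step may depend. If $Y(1+(1-\vartheta)t)\le0$, then $G\le-cqt$ on a spherical cap of fixed size. This is incompatible with $g\ge0$ and \eqref{small}. So $Z_y=Y_y>0$ on
\[
O=\{x\in B:\ 1+(1-2\vartheta)t<|x-y|<1+(1-\vartheta)t\},\qquad|O|\ge ct .
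\]
The function $H=-aY'/\beta-Y$ vanishes at $R$. By \eqref{Yest} and $aq\le\beta$, it satisfies $H'\ge q/2$ on $[1,1+t]$. Since $a/\beta\le1/q\le C$, on $O$ we have
\[
\frac a\beta|\nabla w|-w\ge cqt-C|\nabla\Psi|-|\Psi| .
\]
As $\|\Psi\|_{H^1(B)}=O(qt^2)$ and $\beta^2/a\ge c$, it follows that $\mathcal R\ge cq^2t^3$. This contradicts \eqref{small}.

Thus \eqref{gap} holds with $\eps$ in place of $t$. For small $\eta$, this contradicts $\mu/\la-1\ge\Gamma\eps^2$.
\end{proof}

\subsection{Symmetry-breaking}

\begin{lemma}\label{two}
For every $a>0$, the infimum in \eqref{P} is at most $\min\{\la^I,\la_\beta(B)\}$.
\end{lemma}

\begin{proof}
Let $|e|=1$ and $A_\eta=B_{1+\eta}\cup\big(B_{L_\eta}+(1+L_\eta)e\big)$, with $L_\eta$ chosen so that $|A_\eta|=|B_R|$. For small $\eta$ this set is admissible and connected. As $\eta\to0$, we have $L_\eta\to L$, and the intersection of the two balls shrinks to the point $e$. Smooth functions vanishing near a given boundary point are dense in $H^1$ of a ball. Test with such a function on either ball, extended by zero to the other one.
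\end{proof}

\begin{proof}[Proof of Theorem \ref{break}]
Lemma \ref{two} gives (i). By Theorem \ref{CVthm}, we may assume $\la\le\mu$ in (ii) and (iii).

Suppose first that $\inf a>0$, $\la\to\mu$ and $t\to0$. By Taylor's formula, $G^\perp=G_2+O(t^3)$ in $C^1(S)$. So \eqref{Did} and \eqref{first} give
\begin{equation}\label{D0}
\D(0)=(1-a)n\|\Xi\|^2\Big((1+o(1))\frac{\mu/\la-1}{\gamma_nt^2}-1+o(1)\Big).
\end{equation}
For fixed data with $\la=\mu$, this is negative for small $t$. This proves (ii).

For (iii), consider a sequence with $\eps\to0$ and $\mu/\la-1\le c\eps^2$. Take $t=\vartheta\eps$, with $\vartheta<1$ fixed and close to $1$. By Lemma \ref{radial}(c), $\kappa t=O(1)$. If $\inf a>0$ and $c<\gamma_n$, then \eqref{D0} is eventually negative. Passing to subsequences, it remains to treat the case $a\to0$, $c<\Gamma_n$. Then $q\to\infty$. For
\[
\psi^\circ=\frac\mu{\mu-n}\,\Xi-G^\perp ,
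\]
formulas \eqref{Did} and \eqref{first} give
\begin{equation}\label{Dopt}
\D(\psi^\circ)\le\frac n{\gamma_n}\big(c\vartheta^{-2}-\Gamma_n+o(1)\big)\|\Xi\|^2 .
\end{equation}

We realise this trace by deforming $B_R+y$. The function $h=\psi^\circ/q$ has mean zero, and $\|h\|_{C^2}=O(t^2)$. In polar coordinates $x=y+s\omega$, for $\alpha\in[0,1]$, let
\[
A_\alpha=\{s^n<R^n+n\alpha h(\omega)\},\qquad
\varrho=(s^n-n\alpha h(\omega))^{1/n},\qquad v_\alpha=Y(\varrho)\ \text{ in }A_\alpha\setminus B .
\]
The sets $A_\alpha$ are admissible. If $S$ is the graph $s=s_0(\omega)$, the outer energy $E_\Sigma(v_\alpha)$ equals
\[
\Phi(\alpha)=\int_S\int_{(s_0^n-n\alpha h)^{1/n}}^R
\Big(aY'(\varrho)^2\,\frac{s^{2n-2}+\alpha^2s^{-2}|\nabla h|^2}{\varrho^{2n-2}}-\la Y(\varrho)^2\Big)\varrho^{n-1}\,d\varrho\,d\omega+\beta Y(R)^2P(A_\alpha),
\]
where $s^n=\varrho^n+n\alpha h$. By \eqref{Yest}, the functions $aY'^2$ and $Y^2$ are $O(q)$ in $C^1$, and $\beta Y(R)^2=-aY'(R)Y(R)=O(1)$. Hence $\Phi''=O(qt^4)$.

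Hadamard's formula, the equation and boundary condition of $Y_y$, and $\int_Sh=0$ give
\[
\Phi(0)=-a\ip pG,\qquad\Phi'(0)=-2a\ip p{\dot v},\qquad\text{where }\dot v=\partial_\alpha v_\alpha|_{\alpha=0}.
\]
Write the trace of $v_1$ as $G+\psi$. By \eqref{Yest}, $ap=O(1)$ and $\psi=\dot v+O(qt^4)$ uniformly, and $\psi=\psi^\circ+O(qt^3)$ in $C^1(S)$. Since $\tau_1=O(t^2)$, Lemma \ref{identity} gives $\|NG-ap\|=O(qt^2)$. Completing $v_1$ by the Helmholtz extension in $B$, we conclude that
\[
E(v_1)=\D(\psi)+a\ip{N\psi}\psi+O(qt^4)=\D(\psi^\circ)+o(q^2t^4).
\]
This is eventually negative, by \eqref{Dopt}.
\end{proof}

\subsection{The case \texorpdfstring{$a>1$}{a>1}}

\begin{proof}[Proof of Theorem \ref{cond}]
The first assertion follows from Lemma \ref{two}. For the second, fix $\beta>\beta^*$, and suppose that there are competitors $A\neq B_R$ with $\eps\to0$, $a\ge a_0$ and $\sigma\le\beta$.

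By Lemma \ref{radial}(a) and \eqref{ric}, on $[1,R]$ we have
\[
z\le\beta,\qquad z=\beta+o(1),\qquad z'=\frac\sigma a(\sigma+a\tau_1)+o(1).
\]
So $\la\to\la_\beta(B)>\mu$, and $\tau_1$ has a negative limit. Since $z(R)\ge z(1)$, $a$ is bounded. We may assume that it converges, and fix $\gamma>0$ with
\begin{equation}\label{gam}
\lim(\sigma+a\tau_1)<2\gamma<\lim(\sigma+\tau_1).
\end{equation}
By Lemma \ref{thin}, we can normalise $\bar g=1$, and then $\|g-1\|_*\to0$.

Fix a small $\eta>0$. Let $T=1+\eta$, and let $\hat g$ be the truncation of $g$ to $[1-\eta,T]$. Let $f(u)$ and $\hat f(u)$ be the fractions of $S$ on which $g\le u$ and $\hat g\le u$, respectively. The function
\[
\chi(u)=u^{-2}\int_0^u2u'\hat f(u')\,du'=\fint_S(1-\hat g^2/u^2)_+
\]
is nondecreasing, vanishes for $u\le1-\eta$, and is at most $4\eta$ for $u\le T$.

Define $\varrho(u)\in[1,R]$ by $|B_{\varrho(u)}|=|B\cup\{v>u\}|$, and let $v^\sharp$ be its generalised inverse. Let $|S|P_u$ be the perimeter of $\{v>u\}$ in $\R^n\setminus\overline B$. The isoperimetric inequality for $B\cup\{v>u\}$ and for $\{v>u\}\setminus B$ gives
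\begin{equation}\label{iso}
P_u\ge\varrho^{n-1}-f,\qquad2P_u\ge P_u+1-f\ge(\varrho^n-1)^{1-1/n}.
\end{equation}
Set $\varphi(s,u)=z(s)-\gamma\chi(u)$ for $u<T$, and $\varphi(s,u)=\sigma/2$ for $u\ge T$. Then $0\le\varphi\le\beta$. As in Lemma \ref{bossel},
\begin{equation}\label{shell}
\frac{E_\Sigma(v)}{|S|}\ge\int_0^\infty2u\,\varphi(\varrho(u),u)P_u\,du
-\int_1^R\Big(\la+\frac{\varphi(s,v^\sharp)^2}a\Big)(v^\sharp)^2s^{n-1}\,ds .
\end{equation}

For $u\ge T$, the second bound in \eqref{iso} and $\eps\to0$ give $\varphi P_u\ge\int_1^\varrho(\la+\varphi^2/a)s^{n-1}\,ds$. For $u<T$ we use the first bound. Replacing $f$ by $\hat f$ costs at most $Cf(1-\eta)\le C_\eta\|g-1\|_*^{\bar p}$. By \eqref{ric},
\[
(z(\varrho)-\gamma\chi)(\varrho^{n-1}-\hat f)=(\sigma-\gamma\chi)(1-\hat f)
+\int_1^\varrho\Big[\Big(\la+\frac{z^2}a\Big)s^{n-1}-z'\hat f-\gamma(n-1)s^{n-2}\chi\Big]ds .
\]
Insert these relations in \eqref{shell} and exchange the order of integration. At a point where $u=v^\sharp(s)<T$, the total integrand in $s$ is at least
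\[
u^2\chi(u)\big(2\gamma z/a-z'-C\eta\big).
\]
Where $v^\sharp(s)\ge T$, it is at least $T^2\big((z^2-\sigma^2/4)/a-C\eta\big)$. By \eqref{gam}, both are nonnegative for small $\eta$. Therefore
\[
\frac{E_\Sigma(v)}{|S|}\ge\int_0^T2u(\sigma-\gamma\chi)(1-\hat f)\,du-C_\eta\|g-1\|_*^{\bar p}.
\]
Now $\int_0^T2u(1-\hat f)\,du=\fint_S\hat g^2\ge\fint_Sg^2-C_\eta\|g-1\|_*^{\bar p}$. Since $2u\chi(u)\le4\fint_S(u-\hat g)_+$, we also have
\[
\int_0^T2u\chi(1-\hat f)\,du\le2\fint_S\fint_S\big(\hat g(x)-\hat g(x')\big)_+^2\le2\fint_S(g-1)^2 .
\]
By \eqref{DN} and \eqref{gam}, we eventually obtain
\[
0\ge E(v)\ge\sum_{k\ge1}(\tau_k+\sigma-2\gamma)\|g_k\|^2-C_\eta\|g-1\|_*^{\bar p}\ge c\|g-1\|_*^2 .
\]
Lemma \ref{rigid} gives $A=B_R$, a contradiction.
\end{proof}

\begin{oss}
Stability does not imply minimality for $a>1$ either. Fix $\la\in(\mu,j^2)$, and take $a$ so large that $\sigma+a\tau_1<0$. The positive function $z=-aY'/Y$ first decreases, and it blows up at the first zero of $Y$ after $1$. Choose $R$ with $z(R)<\sigma$ and $z'(R)>0$, and set $\beta=z(R)$. By \eqref{ric} and Theorem \ref{CVthm}, $B_R$ is strictly stable, while $\la>\la_\beta(B)$.
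\end{oss}

\section{Further remarks}\label{further}

\subsection{The case of Dirichlet boundary conditions}

The Dirichlet eigenvalue $\la^D(B_r,A)$ is the increasing limit of $\la_\beta(B_r,A)$ as $\beta\to\infty$, and the constants in Theorem \ref{main} do not depend on $\beta$. So, for $a<1$, the ball $B_R$ minimises $\la^D(B_r,\cdot)$ if $R\ge K_nr$, or if the inequalities in (ii) hold strictly for the Dirichlet eigenvalues.

The two inequalities in \cite[Theorem 5.1]{CV} are stated in the opposite direction, and appear to have been interchanged. The computation in that proof gives the sign of $(a-1)(\la^D-\la^N)$ for the second variation along translations, which agrees with our result.

\subsection{The limit problem}

In the limit problem of \cite{DPO}, the uniform layer is optimal for every amount of insulator when $\beta<\beta^*$. The analogous statement for \eqref{P} with small $a$ holds only in the plane.

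\begin{cor}\label{limit}
\begin{enumerate}[(i)]
\item Let $n=2$. There is a universal $a_*>0$ such that, for $a\le a_*$ and $\beta\le\beta^*$, the disc $B_R$ is the unique minimiser of \eqref{P} for every $R>r$.
\item Let $n\ge3$ and $\beta,h>0$. If $R=r+ah$ and $a$ is small enough, then $B_R$ is not a minimiser.
\end{enumerate}
\end{cor}

\begin{proof}
(i) We may assume $R\le K_2$. By Lemma \ref{radial}(b), $\sigma\le\beta^*/R$. As a function of $\la$, $\sigma$ is increasing, is Lipschitz on $[0,\mu]$, and equals $\beta^*$ at $\mu$. So $\mu-\la\ge c\eps$. By Lemma \ref{radial}(c), $\eps^2\la\le Ca\eps$. Hence Theorem \ref{main} applies for small $a$.

(ii) Since $\la\le n\sigma$ and $z\ge\sigma$ on $[1,R]$, \eqref{ric} gives
\[
\frac1\sigma-\frac1\beta=\int_1^R\frac{z'}{z^2}\,ds\le h+\frac{n\eps}\sigma .
\]
So $\la$ stays away from $0$ as $a\to0$. On the other hand, $\la^I\le aj^2/L^2=O(a^{1-2/n})$. Theorem \ref{break}(i) applies.
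\end{proof}

There is no conflict with \cite{DPO}. The sets of Lemma \ref{two} are not layers of thickness $ah$ with a fixed profile $h$, so the limit problem does not include them.

\end{document}
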